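\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CHM}{\mathrm{CHM}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\GrVec}{\mathrm{GrVec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[A short proof of conservativity]{A short proof of conservativity on
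Chow motives of abelian type over $\mathbb{F}_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ancona's theorem that realizations detect
isomorphisms between Chow motives of abelian type over a finite field.

Apart from classical facts on abelian varieties, it uses only the
Krull--Schmidt theorem and Gaussian elimination.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\CHM(k)_F$ denote the Chow motives over a field $k$, with coefficients
in a field $F$ of characteristic zero. A Weil cohomology with coefficients in
a field $\Lambda\supset F$ defines a realization
\[R:\CHM(k)_F\longrightarrow \GrVec_\Lambda,\]
which is an $F$-linear tensor functor to finite-dimensional graded vector
spaces. According to the conservativity conjecture, a morphism $f$ should be
invertible as soon as $R(f)$ is; see \cite{Ayoub} for a survey. We consider
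this conjecture for the following motives.

\begin{definition}
A Chow motive is \emph{of abelian type} if it can be obtained from motives of
abelian varieties by taking direct sums, tensor products, duals and direct
factors. These motives form a full subcategory $\CHM^{\ab}(k)_F$.
\end{definition}

When $k$ has characteristic zero, conservativity on $\CHM^{\ab}(k)_\Q$ is due
to Wildeshaus \cite[Theorem 1.12]{Wild}. The case of a finite field was
settled by Ancona, and our purpose is to give a simpler proof of his result.

\begin{theorem}\label{main}
Let $k$ be a finite field, and assume that $F\cap\Qbar$ can be embedded in
$\R$. Then every realization functor is conservative on $\CHM^{\ab}(k)_F$.
This applies in particular to $F=\Q$ and to the $\ell$-adic realization, for
every prime $\ell$ invertible in $k$.
\end{theorem}

This is \cite[Theorem 0.4 and Corollary 4.2]{Anc}, where the assumption is
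slightly stronger: $F\cap\Qbar$ is totally real. We also recover the
autoduality of motives of dimension one \cite[Theorem 4.1]{Anc}. The results
on mixed motives in \cite[\S5]{Anc} are independent of these statements and
are not discussed here.

Ancona's proof, presented again in \cite[\S5]{HDR}, uses the theory of
finite-dimensional motives \cite{Kimura} to reduce to autoduality in dimension
one and to pass between Chow and numerical motives. Jannsen's semisimplicity
theorem \cite{Jannsen} and a result on division algebras then lead to a motive
of dimension two with coefficients in a totally real number field. Its
isotropic lines are studied at an auxiliary prime, chosen as in Clozel's work
\cite{Clozel}.

A second route has opened recently. The Hodge conjecture for CM abelian
varieties, proved in the preprint \cite{OpenAI}, implies by work of Milne that
$\ell$-adic homological and numerical equivalence agree on abelian varieties
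over finite fields; see \cite[\S3]{Milne26}. Together with \cite{Jannsen} and
\cite{Kimura}, this gives the conservativity of the $\ell$-adic realization,
but as a consequence of a much deeper theorem.

The proof below needs neither finite-dimensionality, nor numerical motives,
nor a special choice of prime. With algebraically closed coefficients, every
motive of abelian type is a sum of invertible motives $L$ whose product
$L\otimes\overline L$ with the complex conjugate is a Tate motive. A morphism
$f$ is then a matrix, and if $R(f)$ is invertible, some term in the expansion
of its determinant is nonzero. When the source and the target of $f$ have
coefficients in $F$, the tensor square of this term is a nonzero map between
Tate motives, hence an isomorphism. So $f$ has an invertible entry, which we
use as a pivot.

Several of these ideas come from earlier work. The decomposition into lines
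permuted by complex conjugation is used in \cite{Clozel} for cohomology, and
in \cite[Corollary 3.2 and Remark 4.3]{Anc} for Chow motives. Labelling the
lines by Weil numbers follows the description of motives over finite fields in
\cite{Milne94}. That conservativity is governed by the autoduality of
determinants is Ancona's insight \cite[\S2]{Anc}. Our contribution is to
obtain this autoduality from the uniqueness in the Krull--Schmidt theorem, and
to invert $f$ directly by elimination.

\subsection*{Organization of the paper}
Section \ref{recall} collects the facts we need on motives. Section
\ref{determinants} proves a criterion for a morphism to be invertible
(Proposition \ref{pivot}), which holds over any base field. In Section
\ref{finite} we use the theorems of Tate and Weil to decompose motives over a
finite field. Theorem \ref{main} is deduced in Section \ref{conservativity}.

\section{Motives of abelian varieties}\label{recall}

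Here the field $k$ is arbitrary. We use contravariant motives, as in
\cite{Andre}, so that $R(\one(-1))$ is a line in degree two. By a \emph{Tate
motive} we mean a motive isomorphic to $\one(n)$ for some $n\in\Z$. The
group $\Hom(\one(m),\one(n))$ is the field of coefficients if $m=n$ and is
zero otherwise. Thus \emph{a nonzero map between Tate motives is an
isomorphism}.

\begin{theorem}\label{classic}
Let $A$ be an abelian variety of dimension $g$ over $k$, let
$M(A)\in\CHM(k)_F$ be its motive, and let $\ell$ be a prime invertible in $k$.
\begin{enumerate}
\item\label{sym} \cite{DM,Ku94} There is a direct factor $\h^1(A)$ of $M(A)$,
with $\ell$-adic realization $H^1_\ell(A)$, such that
\[M(A)\cong\bigoplus_{i=0}^{2g}\Sym^i\h^1(A)
\qquad\text{and}\qquad \Sym^{2g}\h^1(A)\cong\one(-g).\]
\item\label{end} \cite[Proposition 2.2.1]{Kings} Pull-back identifies
$\End(A)^{\mathrm{op}}\otimes_\Z F$ with $\End(\h^1(A))$.
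\item\label{pol} \cite{Ku93} A polarization of $A$ gives an isomorphism
$\h^1(A)\cong\h^1(A)^\vee(-1)$.
\item\label{faithful} \cite[\S19]{Mumford} The space $H^1_\ell(A)$ has
dimension $2g$, and $\End(A)\otimes_\Z\Q_\ell$ acts faithfully on it.
\end{enumerate}
\end{theorem}

For the rest of the paper, $K$ is an algebraic closure of $F$. We write
$X\mapsto X_K$ for the extension of coefficients, so that
\[\Hom(X_K,Y_K)=\Hom(X,Y)\otimes_FK.\]
Enlarging $\Lambda$ does not affect conservativity. We may therefore assume
that $\Lambda$ contains $K$, and we extend $R$ by linearity to motives with
coefficients in $K$.

\begin{lemma}\label{descent}
A morphism $f$ in $\CHM(k)_F$ is invertible if $f_K$ is.
\end{lemma}

\begin{proof}
Choose an $F$-linear map $t:K\to F$ with $t(1)=1$. Then
$(\id\otimes t)(f_K^{-1})$ is an inverse of $f$.
\end{proof}

\section{Determinants of motives}\label{determinants}

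The field $k$ is still arbitrary, and motives now have coefficients in $K$.

A motive $L$ is \emph{invertible} if $L\otimes L'\cong\one$ for some $L'$.
In that case $L'\cong L^\vee$, the space $R(L)$ is a line, and the functor
$-\otimes L$ is an equivalence. In particular $\End(L)=\End(\one)=K$. Hence the
Krull--Schmidt theorem applies to sums of invertible motives. We recall its
statement, which requires no finiteness of the groups of morphisms.

\begin{theorem}\label{KS}\cite[Chapter I, Theorem 3.6]{Bass}
In a pseudo-abelian category, let $X=L_1\oplus\dots\oplus L_d$ be a sum of
objects with local endomorphism rings. Such a decomposition of $X$ is unique,
up to the order and the isomorphism classes of its terms. Moreover, every
direct factor of $X$ is isomorphic to the sum of some of the $L_i$.
\end{theorem}

\begin{definition}
For a sum $X=L_1\oplus\dots\oplus L_d$ of invertible motives we put
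\[\det X=L_1\otimes\dots\otimes L_d.\]
By Theorem \ref{KS}, its isomorphism class depends only on $X$.
\end{definition}

\begin{proposition}\label{pivot}
Let $X$ and $Y$ be finite sums of invertible motives such that
\begin{equation}\label{hyp}
(\det Y)^{\otimes2}\cong(\det X)^{\otimes2}(n)
\end{equation}
for some integer $n$. Then every morphism $f:X\to Y$ with $R(f)$ invertible is
invertible.
\end{proposition}

\begin{proof}
As $R(X)$ and $R(Y)$ have the same dimension $d$, we can write
$X=\bigoplus_{j=1}^dL_j$ and $Y=\bigoplus_{i=1}^dM_i$ with $L_j$ and $M_i$
invertible. We argue by induction on $d$, the case $d=0$ being trivial.

View $f$ as a matrix with entries $f_{ij}:L_j\to M_i$. At least one of the
$d!$ terms in the expansion of the determinant of $(R(f_{ij}))$ is nonzero.
After renumbering the $M_i$, we thus have $R(f_{ii})\neq0$ for all $i$. The
map
\[u=(f_{11}\otimes\dots\otimes f_{dd})^{\otimes2}:
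(\det X)^{\otimes2}\longrightarrow(\det Y)^{\otimes2}\]
is then nonzero, because its realization is. By \eqref{hyp}, tensoring with
the inverse of its source turns $u$ into a nonzero map $\one\to\one(n)$. So
$u$ is an isomorphism.

We deduce that $a=f_{11}$ is an isomorphism. Indeed $u=a\otimes v$, where $v$
is a map whose source $P$ is invertible. Since
$u=(\id_{M_1}\otimes v)\circ(a\otimes\id_P)$, the map $a\otimes\id_P$ has a
left inverse, and therefore $a$ has a left inverse $s$. The composite $as$ is a
nonzero idempotent of $\End(M_1)=K$, so it is the identity.

Now write $X=L_1\oplus X'$, $Y=M_1\oplus Y'$ and
$f=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$. We have
\[\begin{pmatrix}1&0\\-ca^{-1}&1\end{pmatrix}
\begin{pmatrix}a&b\\c&e\end{pmatrix}
\begin{pmatrix}1&-a^{-1}b\\0&1\end{pmatrix}
=\begin{pmatrix}a&0\\0&f'\end{pmatrix},\]
where $f'=e-ca^{-1}b:X'\to Y'$. In particular $R(f')$ is invertible. As
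$L_1\cong M_1$, the pair $X',Y'$ again satisfies \eqref{hyp}. By induction
$f'$ is invertible, and so is $f$.
\end{proof}

\section{Decomposition over a finite field}\label{finite}

From now on $k$ is a finite field with $q$ elements, and we fix an embedding
of $F\cap\Qbar$ in $\R$. Here $\Qbar$ is the algebraic closure of $\Q$ in $K$.

\begin{theorem}\label{tateweil}
Let $A$ be an abelian variety of dimension $g$ over $k$, and let
$\pi\in\End(A)$ be its Frobenius endomorphism.
\begin{enumerate}
\item\label{tate} \cite[\S3]{Tate} The algebra $\End(A)\otimes_\Z\Q$ is
semisimple with centre $\Q[\pi]$. It contains a commutative semisimple
subalgebra of dimension $2g$.
\item\label{weil} \textup{(Weil, see \cite[\S21]{Mumford})} The eigenvalues of
$\pi$ on $H^1_\ell(A)$ are algebraic numbers, of absolute value $\sqrt q$ in
every complex embedding.
\end{enumerate}
\end{theorem}

Extend the embedding of $F\cap\Qbar$ in $\R$ to an embedding of $\Qbar$ in
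$\C$. Complex conjugation becomes an element of $\Gal(\Qbar/F\cap\Qbar)$. By
Galois theory, the restriction map from $\Gal(K/F)$ to this group is
surjective. We choose a lift, not necessarily of order two, and denote it by
$x\mapsto\bar x$.

Letting this lift act on the coefficients of algebraic cycles, we get an
additive tensor autoequivalence $X\mapsto\overline X$ of $\CHM(k)_K$. It fixes
all the motives and morphisms that come from $\CHM(k)_F$.

\begin{definition}
A motive $L\in\CHM(k)_K$ is \emph{unitary} if $L\otimes\overline L$ is a Tate
motive. Note that a unitary motive is invertible.
\end{definition}

\begin{proposition}\label{hone}
For every abelian variety $A$ over $k$, the motive $\h^1(A)\in\CHM(k)_K$ is a
finite sum of unitary motives.
\end{proposition}

\begin{proof}
Put $H=\h^1(A)$. Take any prime $\ell$ invertible in $k$, and let $R_\ell$ be
the $\ell$-adic realization, with scalars extended to a field containing both
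$\Q_\ell$ and $K$.

By Theorem \ref{classic}(\ref{end}) and Theorem \ref{tateweil}(\ref{tate}),
the algebra $\End(H)$ has a subalgebra isomorphic to $K^{2g}$. Its idempotents
give a decomposition
\[H=L_1\oplus\dots\oplus L_{2g},\]
and $R_\ell(L_i)\neq0$ for all $i$ by Theorem \ref{classic}(\ref{faithful}).
The product $L_1\otimes\dots\otimes L_{2g}$ is therefore a nonzero direct
factor of $\Sym^{2g}H\cong\one(-g)$. So it is isomorphic to $\one(-g)$, and
each $L_i$ is invertible.

Let $N$ be any invertible direct factor of $H$. The central element $\pi$ acts
on $N$ by a scalar $\alpha(N)\in K$, which is the eigenvalue of the geometric
Frobenius on the Galois module $R_\ell(N)$. We claim that $\alpha(N)$
determines $N$ up to isomorphism. By Theorem \ref{tateweil}(\ref{tate}), the
algebra $\End(H)$ is a product of matrix algebras over $K$. Since $\End(N)=K$,
a projector defining $N$ is an idempotent of rank one in one of them. Since
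$\pi$ generates the centre, $\alpha(N)$ tells us in which one. Idempotents of
rank one in a matrix algebra are conjugate, and the claim follows.

Now let $L$ be one of the $L_i$ and put $\alpha=\alpha(L)$. The motive
$\overline L$ is an invertible direct factor of $\overline H=H$, with scalar
$\bar\alpha$, because conjugation fixes $\pi$. The motive $L^\vee(-1)$ is an
invertible direct factor of $H^\vee(-1)\cong H$ (Theorem
\ref{classic}(\ref{pol})), with scalar $q/\alpha$, as one reads on its
$\ell$-adic realization. Theorem \ref{tateweil}(\ref{weil}) says that
$\bar\alpha=q/\alpha$. By the claim $\overline L\cong L^\vee(-1)$, that is,
$L\otimes\overline L\cong\one(-1)$.
\end{proof}

\begin{corollary}\label{split}
Every motive in $\CHM^{\ab}(k)_K$ is a finite sum of unitary motives.
\end{corollary}

\begin{proof}
Tensor products and duals of unitary motives are unitary. Hence the class of
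their finite sums is stable under sums, tensor products and duals. It is
stable under direct factors by Theorem \ref{KS}. It contains $\one$ and each
$\h^1(A)$, and therefore each $M(A)$ by Theorem \ref{classic}(\ref{sym}).
\end{proof}

\section{Conservativity and autoduality}\label{conservativity}

The assumptions on $k$ and $F$ are those of Section \ref{finite}.

\begin{proposition}\label{square}
For every $X\in\CHM^{\ab}(k)_F$, the motive $(\det X_K)^{\otimes2}$ is a Tate
motive.
\end{proposition}

\begin{proof}
By Corollary \ref{split} we have $X_K=\bigoplus_iL_i$ with $L_i$ unitary.
Conjugation fixes $X_K$, so $X_K\cong\bigoplus_i\overline{L_i}$ as well.
Computing $\det X_K$ once with each decomposition gives
\[(\det X_K)^{\otimes2}\cong\bigotimes_i\,(L_i\otimes\overline{L_i}),\]
which is a Tate motive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f:X\to Y$ be a morphism in $\CHM^{\ab}(k)_F$ with $R(f)$ invertible. The
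motives $X_K$ and $Y_K$ are sums of invertible motives by Corollary
\ref{split}, and they satisfy \eqref{hyp} by Proposition \ref{square}. Hence
$f_K$ is invertible by Proposition \ref{pivot}, and $f$ is invertible by Lemma
\ref{descent}.
\end{proof}

The autoduality theorem \cite[Theorem 4.1]{Anc} follows at once.

\begin{corollary}
Let $X\in\CHM^{\ab}(k)_F$ be a motive whose realization is a line in degree
$n$. Then $X\cong X^\vee(-n)$.
\end{corollary}

\begin{proof}
The decomposition of $X_K$ has a single term, so $X_K=\det X_K$. By Proposition
\ref{square} its square is a Tate motive, which must be $\one(-n)$ for reasons
of degree. Thus $\Hom(X,X^\vee(-n))\otimes_FK$ is a line spanned by an
isomorphism. By Lemma \ref{descent}, any nonzero element of
$\Hom(X,X^\vee(-n))$ is an isomorphism.
\end{proof}

\begin{remark}
Conjugation serves only to compare isomorphism classes of motives. We never
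need to know that it preserves homological equivalence, whereas this is what
restricts the primes in \cite{Clozel}. This explains why all realizations can
be treated at once.

The assumption on $F$ is used only to construct the conjugation, and some
assumption is needed in Proposition \ref{square}. For $F=\Qbar$, an invertible
factor of $\h^1$ of an ordinary elliptic curve has a Frobenius eigenvalue
$\alpha$ with $\alpha^2\neq q$, so its square is not a Tate motive; compare
\cite[Remark 4.3]{Anc}.
\end{remark}

\end{document}
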